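\documentclass{article}

\usepackage{fullpage,amsthm,amsmath,amssymb,stmaryrd,cmll}

\theoremstyle{plain}
\newtheorem*{notations}{Notations}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\sm}[1]{\llbracket #1 \rrbracket}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\pair}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\supp}{\mathit{Supp}}

\title{One sequent decides the injectivity of any model of\\ Multiplicative Exponential Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the injective models of Multiplicative Exponential Linear Logic (MELL): a categorical model separates all proof-nets if and only if it separates those of one fixed sequent without atoms. For intuitionistic models, and for classical models with $1=\bot$, this sequent is $\oc(\oc 1\multimap 1),\oc\oc 1\vdash 1$. We deduce a criterion on numerals for models with sums, and we determine exactly which commutative semirings have an injective model of modules.
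\end{abstract}

Friedman \cite{Friedman} proved that the functions over an infinite set separate any two simply typed $\lambda$-terms that are not $\beta\eta$-equal. This theorem about one model was later subsumed by theorems about all models. Statman showed that completeness can be tested at a single type, that of binary trees \cite{Statman,Riecke}. Simpson \cite{Simpson} showed that a cartesian closed category has a complete interpretation exactly when it has an endomorphism whose iterates are pairwise distinct.

For Linear Logic \cite{ll}, where the property is called \emph{injectivity}, the question has been treated one model at a time. Tortora de Falco \cite{injectcoh} showed that coherence spaces are not injective for MELL, and conjectured that the relational model is. After the case without weakenings \cite{LPS}, the conjecture was proved by de Carvalho \cite{dC,dCTaylor}; see also \cite{GPT}. For the multiplicative fragment, see \cite{Matsuoka,Chu}, and for differential nets without boxes, see \cite{MP}. To our knowledge, no criterion for an arbitrary model of MELL was available. The arguments of the $\lambda$-calculus follow a path from the root of a term, whereas a proof-net may be a disconnected graph with many symmetries. Coherence spaces also show that a model may be far from degenerate without being injective.

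We give such a criterion, and two applications of it.
\begin{itemize}
\item \emph{Arbitrary models} (Theorems~\ref{thm: main} and~\ref{thm: classical}). An intuitionistic model, or a classical model with $1=\bot$, is injective iff it is injective on the sequent
$$\Theta:\qquad \oc(\oc 1\multimap 1),\ \oc\oc 1\ \vdash\ 1 .$$
For the other classical models, one adds two fixed formulas to $\Theta$. An injective model remains injective when every atom is interpreted by $\oc 1$.
\item \emph{Models with sums} (Theorem~\ref{thm: sums}). The proof-nets of all sequents are independent, a property stronger than injectivity, iff the numerals of $\oc 1\vdash 1$ are.
\item \emph{Modules} (Theorem~\ref{thm: modules}). The modules over a commutative semiring $R$, with $\oc A$ the free module on the set $A$, form the linear counterpart of Friedman's model. This model is injective iff $R$ satisfies none of the identities
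$$F(N,n):\quad N(x_1+\dots+x_n)^n=N(x_1^2+\dots+x_n^2)(x_1+\dots+x_n)^{n-2}\qquad(N\geq1,\ n\geq2).$$
\end{itemize}

The first criterion has an algebraic reading. The hypothesis $\oc(\oc1\multimap1)$ is a function $f$ on scalars, the hypothesis $\oc\oc1$ is a measure on scalars, and they combine into iterated integrals such as $\iint f(x\,f(y))\,dx\,dy$. A model is injective exactly when these integrals obey no law beyond commutative multiplication, Fubini's law and the extraction of constant factors.

For typed proof-nets, de Carvalho's theorem becomes an instance of the second criterion: the relational numerals are distinct singletons. We do not assume his theorem, but Proposition~\ref{prop: decoding} uses his method of taking distinct powers of $k$ as numbers of copies and rebuilding the innermost boxes first. Reduction to one type is Statman's idea. Passing names along axioms is familiar from the translations into the $\pi$-calculus \cite{BS}, and integrals from commutative monads \cite{Kock}. Tests that depend polynomially on parameters appear in \cite{EPT}, and Lemma~\ref{lem: symbolic} adapts a standard argument on graph homomorphism polynomials \cite{Markstrom}. We do not treat additives, quantifiers or untyped nets.

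Section~\ref{section: syntax} encodes proof-nets by integrals. Section~\ref{section: tests} shows that a context of the logic computes this encoding. Section~\ref{section: expansions} separates the integrals, and Section~\ref{section: injectivity} states the theorems. The two algebraic arguments needed for modules are in the appendices.

\begin{notations}
For a polynomial $P$ with coefficients in $\Nat$, the \emph{support} $\supp(P)$ is the set of monomials with non-zero coefficient. Semirings are commutative, with $0$ and $1$. For a finite family $(y_i)$, we set $p_d=\sum_i y_i^d$. We write $A^\circ$ and $\pi^\circ$ for the result of substituting $\oc1$ for every atom in a formula $A$ or a proof $\pi$.
\end{notations}

\section{Syntax}\label{section: syntax}

The formulas of MELL are $X$, $X^\perp$, $1$, $\bot$, $A\otimes B$, $A\parr B$, $\oc A$ and $\wn A$, with the usual one-sided sequent calculus. MELL+MIX also has the rules that infer $\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and $\vdash\Delta$, and the empty sequent from nothing. IMELL is the intuitionistic calculus on $1,\otimes,\multimap,\oc$. We read its sequents $\Gamma\vdash A$ as $\vdash\Gamma^\perp,A$, with $A\multimap B=A^\perp\parr B$. A proof is \emph{normal} if it has no cut and its axioms are atomic.

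We use the proof-nets of \cite{DR}, without jumps, as in \cite{dC}; auxiliary doors are left implicit.

\begin{definition}
The \emph{net} of a normal proof is a forest of nodes labelled by formulas, whose roots are the conclusions, together with axiom links and boxes. It is built as follows.
\begin{itemize}
\item An axiom creates two linked nodes. The rules $1$, $\bot$ and weakening create a node without premise.
\item The rules $\otimes$ and $\parr$ create a node with a left and a right premise. MIX takes a disjoint union.
\item Dereliction creates a $\wn$-node with one premise. Contraction merges two $\wn$-conclusions; the premises of a $\wn$-node are unordered.
\item Promotion creates a $\oc$-node with one premise. Its box contains all the earlier nodes, except the $\wn$-conclusions of the context.
\end{itemize}
Nets are taken up to isomorphisms that preserve the order of the conclusions.
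\end{definition}

\begin{definition}\label{defin: terms}
\emph{Terms} are given by $t::=x\mid 1\mid t\,t\mid f(t)\mid\int t\,dx$, where $f$ is a fixed symbol and the integral binds $x$. They are taken up to renaming of bound variables, the laws of commutative monoids, and
$$\iint t\,dx\,dy=\iint t\,dy\,dx,\qquad\qquad\int s\,t\,dx=s\int t\,dx\quad\text{($x$ not free in $s$).}$$
\end{definition}

Every term can be written
\begin{equation}\label{eq: normal}
t=\int y_1\cdots y_m\,f(u_1)\cdots f(u_r)\,dx_1\cdots dx_n\qquad(m,r,n\geq0),
\end{equation}
uniquely up to renaming and reordering. The $x_i$ are the \emph{top variables} of $t$, and the variables $y_j$ and the terms $f(u_l)$ are its \emph{factors}. The \emph{depth} of $t$ is the nesting depth of $f$. Its \emph{size} is the total number of integrations, symbols $f$ and occurrences of variables.

Join each top variable to the factors in which it occurs. We call $t$ \emph{connected} if this graph has exactly one component. Terms form the free commutative monoid on the connected terms; we write $m_g(t)$ for the multiplicity of a connected term $g$ in $t$.

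\begin{definition}\label{defin: code}
Set $E_r(x,y)=f(x\,y^{r+1})$ for $r=1,2,3$. Let $\pi$ be a normal proof whose conclusions are named by distinct variables. We define a term $c(\pi)$ by cases on the last rule. Below, $v$ names the principal formula, $x$ and $y$ name the active formulas of the premises, and $c_1,c_2$ are the terms of the premises.
$$\begin{array}{ll}
\text{axiom }\vdash v:X,\ w:X^\perp & E_3(v,w)\\
1,\text{ nullary MIX} & 1\\
\bot,\text{ weakening} & c_1\\
\text{binary MIX} & c_1\,c_2\\
\parr & \iint E_1(v,x)\,E_2(v,y)\,c_1\,dx\,dy\\
\otimes & \iint E_1(v,x)\,E_2(v,y)\,c_1\,c_2\,dx\,dy\\
\text{dereliction} & \int E_1(v,x)\,c_1\,dx\\
\text{contraction} & c_1[v/x,v/y]\\
\text{promotion} & f\big(\int E_1(v,x)\,c_1\,dx\big)
\end{array}$$
If the conclusions are named $v_1,\dots,v_n$, the \emph{code} of $\pi$ is the closed term
$$\code{\pi}=\int f(v_1)\,f(v_2^2)\cdots f(v_n^n)\ c(\pi)\ dv_1\cdots dv_n .$$
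\end{definition}

\begin{example}
The proof of $\vdash X^\perp\parr X$ has the code $\int f(v)\,E_1(v,x)\,E_2(v,y)\,E_3(y,x)\,dv\,dx\,dy$.
\end{example}

\begin{lem}\label{lem: code}
Two normal proofs of the same sequent that have the same code have the same net.
\end{lem}

\begin{proof}
By induction on $\pi$, the bound variables of $\code\pi$ correspond bijectively to the nodes of the net, and the subterms $f(u)$ are of two kinds.

If $u$ has no top variable, then either $u=v^i$, or $u=x\,y^{r+1}$ with $x\neq y$. The first form says that $v$ is the $i$-th conclusion. The second says that $y$ is a left or exponential premise of $x$ ($r=1$), that $y$ is the right premise of $x$ ($r=2$), or that $x$ and $y$ form an axiom ($r=3$). We thus recover the forest and the axioms. The sequent then determines the labels of all the nodes.

If $u$ has a top variable, then $f(u)$ comes from a promotion, and the variables bound in $u$ are the nodes of the box. Exactly one top variable of $u$ is the premise of a $\oc$-node, and the box belongs to that node.
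\end{proof}

\section{Models and tests}\label{section: tests}

\begin{definition}
An \emph{intuitionistic model} is a linear category \cite{Bierman,Mellies}, i.e.\ a symmetric monoidal closed category with a linear exponential comonad. A \emph{classical model} is a $*$-autonomous linear category. A \emph{MIX model} is a classical model whose dualizing object is $1$. They interpret IMELL, MELL and MELL+MIX respectively.

A model is \emph{injective on a sequent} if two normal proofs of this sequent that have the same denotation, for every valuation of the atoms, have the same net. It is \emph{injective} if this holds for all sequents.\footnote{We ask only that the denotation determine the net. Without MIX, a model may also distinguish proofs that have the same net.}
\end{definition}

We use three standard facts. First, denotations are compositional, commute with substitution for atoms, and are invariant under cut-elimination and expansion of axioms \cite{Mellies}. Second, the denotation of a normal proof in the relational model $\Rel$, which is a MIX model, depends only on its net \cite{ll,dC}.

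Third, one may compute with non-linear \emph{parameters} \cite{Barber}. For parameters of types $B_1,\dots,B_n$, a morphism $A\to B$ with these parameters is a morphism $\oc B_1\otimes\dots\otimes\oc B_n\otimes A\to B$. Such morphisms form a model of the same kind, and substitution for parameters preserves its structure.

An \emph{element} of $A$ is a morphism $1\to A$, a \emph{form} on $A$ is a morphism $A\to1$, and a \emph{scalar} is a morphism $1\to1$, all possibly with parameters. Scalars form a commutative monoid. An element $a$ of $A$ has a promotion $a^\oc$, which is an element of $\oc A$. A scalar $u$ with a parameter $x$ of type $1$ is the same thing as a form on $\oc1$ without that parameter. We write this form $\lambda x.u$, so that $(\lambda x.u)\circ a^\oc=u[a/x]$.

\begin{definition}
Fix parameters $f$ of type $\oc1\multimap1$ and $\mu$ of type $\oc1$, and regard variables as parameters of type $1$. For a scalar $u$, set $f(u)=f\circ u^\oc$. For a morphism $h:A\to B$ with parameter $x$, seen as a morphism $\oc1\otimes A\to B$, set $\int h\,dx=h\circ(\mu\otimes A)$. Each term $t$ thereby denotes a scalar $\sm t$.
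\end{definition}

Integration commutes with composing and tensoring by morphisms that do not depend on $x$. Two integrations commute by the symmetry of $\otimes$. So $\sm t$ respects the laws of Definition~\ref{defin: terms}.

If $t$ is closed, $\sm t$ is a morphism $\oc(\oc1\multimap1)\otimes\oc\oc1\to1$. It is built by operations of IMELL, so it is the denotation of a normal proof $\rho_t$ of $\Theta$ that does not depend on the model.

\begin{example}\label{example: modules}
Let $\Mod_R$ be the category of modules over a semiring $R$, with $\oc A$ the free module on the set $A$. Here $f$ is an arbitrary function $R\to R$, and $\mu$ is a finite combination $\sum_i w_i\,\xi_i^\oc$ with $w_i,\xi_i\in R$. We have $\int u\,dx=\sum_i w_i\,u[\xi_i/x]$. Two closed terms have the same denotation iff they have the same value for all $f$ and $\mu$.
\end{example}

\begin{example}
In multiset-based coherence spaces, a clique of $\oc1\multimap1$ has at most one point. So $\int f(x^2)f(1)\,dx$ and $\int f(x)f(x)\,dx$ both denote $\{([n,n],[2n]);\ n\in\Nat\}$. This is the effect of uniformity found in \cite{injectcoh}.
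\end{example}

We now build a context that turns a proof into its code. It draws a name for each node from $\mu$, and records the edges and the boxes with $f$.

\begin{definition}
Consider a MIX model and interpret every atom by $\oc1$. A \emph{test} for $A$ is an element of $\sm{A^\perp}$, or equivalently a form on $\sm A$. We define tests $\theta_A(v)$ with parameters $f,\mu,v$, using the abbreviation $\theta^r_A(v)=\int E_r(v,x)\,\theta_A(x)\,dx$. The left column defines elements and the right column defines forms:
$$\begin{array}{rcl@{\qquad\qquad}rcl}
\theta_{X^\perp}(v)&=&v^\oc & \theta_X(v)&=&\lambda y.E_3(v,y)\\
\theta_\bot(v)&=&\mathit{id}_1 & \theta_1(v)&=&\mathit{id}_1\\
\theta_{A\parr B}(v)&=&\theta^1_A(v)\otimes\theta^2_B(v) & \theta_{A\otimes B}(v)&=&\theta^1_A(v)\otimes\theta^2_B(v)\\
\theta_{\wn A}(v)&=&\theta^1_A(v)^\oc & \theta_{\oc A}(v)&=&f\circ\oc\theta^1_A(v).
\end{array}$$
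In an intuitionistic model, the same clauses define an element $\theta_{A^\perp}(v)$ of $\sm A$ and a form $\theta_A(v)$ on $\sm A$, for every formula $A$ of IMELL. For $A\multimap B$ they are read as follows. The element is the currying of $\theta^2_{B^\perp}(v)\circ\theta^1_A(v)$. The form is evaluation at $\theta^1_{A^\perp}(v)$, followed by $\theta^2_B(v)$.
\end{definition}

For a proof $\pi$ of $\vdash A_1,\dots,A_n$ and tests $\tau_i$ for the $A_i$, let $\pair{\pi}{\tau_1,\dots,\tau_n}$ be the scalar obtained by composing $\sm\pi$ with them.

\begin{prop}\label{prop: tests}
Consider an intuitionistic or MIX model, with every atom interpreted by $\oc1$. Set $\tau_i=\int f(v^i)\,\theta_{A_i}(v)\,dv$. For every normal proof $\pi$ of $\vdash A_1,\dots,A_n$, we have
$$\pair{\pi}{\tau_1,\dots,\tau_n}=\sm{\code\pi}.$$
\end{prop}

\begin{proof}
Integrals and scalars can be moved out of any argument of $\pair{\pi}{-}$. So it is enough to prove $\pair{\pi}{\theta_{A_1}(v_1),\dots,\theta_{A_n}(v_n)}=\sm{c(\pi)}$, which we do by induction on $\pi$.

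For an axiom, $(\lambda y.E_3(v,y))\circ w^\oc=E_3(v,w)$. The rule $1$ and nullary MIX give the scalar $1$, the rule $\bot$ changes nothing, and binary MIX multiplies the two scalars. For the other rules, with premises $\pi_1$ and $\pi_2$, the following identities hold for arbitrary tests. They express the soundness of the principal steps of cut-elimination in the model with parameters.
$$\begin{array}{lrcl}
\parr & \pair{\pi}{\vec\alpha,\sigma\otimes\sigma'}&=&\pair{\pi_1}{\vec\alpha,\sigma,\sigma'}\\
\otimes & \pair{\pi}{\vec\alpha,\vec\beta,\sigma\otimes\sigma'}&=&\pair{\pi_1}{\vec\alpha,\sigma}\,\pair{\pi_2}{\vec\beta,\sigma'}\\
\text{dereliction} & \pair{\pi}{\vec\alpha,\sigma^\oc}&=&\pair{\pi_1}{\vec\alpha,\sigma}\\
\text{weakening} & \pair{\pi}{\vec\alpha,\sigma^\oc}&=&\pair{\pi_1}{\vec\alpha}\\
\text{contraction} & \pair{\pi}{\vec\alpha,\sigma^\oc}&=&\pair{\pi_1}{\vec\alpha,\sigma^\oc,\sigma^\oc}\\
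\text{promotion} & \pair{\pi}{\vec\alpha^{\,\oc},f\circ\oc\sigma}&=&f\big(\pair{\pi_1}{\vec\alpha^{\,\oc},\sigma}\big)
\end{array}$$
In IMELL, the first line covers the right rule of $\multimap$ and the left rule of $\otimes$, and the second line covers the two other multiplicative rules. The last line applies because every $\theta_{\wn A}(v)$ is a promotion.

Take $\sigma=\theta^1_A(v)$ and $\sigma'=\theta^2_B(v)$. For weakening, apply the induction hypothesis. For contraction, apply it and substitute $v$ for $x$ and $y$. In the other four cases, first move the integrals and the scalars $E_r$ out of $\sigma$ and $\sigma'$; for promotion this takes place inside the argument of $f$. The induction hypothesis then gives the corresponding line of Definition~\ref{defin: code}.
\end{proof}

\section{Terms and their partial expansions}\label{section: expansions}

\subsection{Rebuilding a term}

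\begin{definition}
Allow constants $a_n$ ($n\in\Nat$) as factors. An \emph{expansion step} replaces a factor $f(u)$ by $a_n\,u^n$. An \emph{expansion} of a closed term is a term without $f$ reached from it by such steps. It has the form
\begin{equation}\label{eq: expansion}
\int a_{n_1}\cdots a_{n_r}\ x_1^{c_1}\cdots x_s^{c_s}\ dx_1\cdots dx_s .
\end{equation}
Following \cite{dC}, we call it \emph{$k$-injective} if $n_1,\dots,n_r$ are pairwise distinct powers $k^j$ with $j\geq1$.
\end{definition}

A step replaces a factor by factors of smaller depth. Hence every closed term has a $k$-injective expansion, for every $k\geq2$.

\begin{prop}\label{prop: decoding}
Let $k\geq2$. Two closed terms of size less than $k$ that have a common $k$-injective expansion are equal.
\end{prop}

\begin{proof}
Fix a sequence of steps from such a term $t$ to a $k$-injective expansion $U$. Name each step by its exponent $j$, and let $f(u_j)$ be the factor it expands. Let $J_i$ be the set of $j$ such that $u_j$ has depth at least $i$. A step performed in a copy of $u_j$ concerns a term of smaller depth than $u_j$. So the steps of $J_i$ can be performed without the others; call the result $U[i]$. We have $U[0]=U$, and $U[i]=t$ for large $i$. It is enough to compute $U[i+1]$ from $U[i]$ and $k$ alone.

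\emph{Pieces.} The \emph{pieces} of $U[i]$ are $t$ and the $k^j$ copies of $u_j$, for $j\in J_i$. They form a tree with root $t$. Each top variable of $U[i]$ is a top variable of exactly one piece, its \emph{owner}. It can be free only in descendants of its owner.

Call a top variable \emph{local} if it occurs in no expanded factor of its owner. A local variable has fewer than $k$ occurrences in $U[i]$. Any other is free in some $u_j$ with $j\in J_i$, so it has at least $k$ occurrences, since no step erases anything. The set $Z$ of non-local variables can therefore be read on $U[i]$.

Let $W$ be $U[i]$ without its constants and without the integrations over $Z$. The \emph{residue} of a piece is the product of its unexpanded factors, integrated over its local variables. Each residue has size less than $k$, and $W$ is the product of the residues.

\emph{The steps to undo.} The constants of $U[i]$ give $J_i$. We have
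$$|J_i|=b+\sum_{j\in J_i}b_j\,k^j,$$
where $b<k$ and $b_j<k$ count the factors $f(u)$ of $t$ and of $u_j$ such that $u$ has depth at least $i$. Now $b_j\neq0$ iff $j\in J_{i+1}$. So the digits of $|J_i|$ in base $k$ give $J_{i+1}$. For $j\in J_i\setminus J_{i+1}$, each copy of $u_j$ has residue $u_j$ and owns no variable of $Z$.

\emph{Their contents.} Let $g$ be a connected term with free variables in $Z$. Then $m_g(W)$ is the sum of the multiplicities of $g$ in the residues. Call a piece \emph{special} if it is the root or if it owns a free variable of $g$. If two special pieces contribute to this sum, each lies in the subtree of the other, so they coincide. The special pieces thus contribute less than $k$ in total.

Suppose that a non-special copy of $u_j$ contributes. Then all free variables of $g$ are free in $u_j$, so no copy of $u_j$ is special. All $k^j$ copies contribute equally, since their residues differ only by renaming the variables they own. Therefore
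$$m_g(W)=c+\sum_{j\in J_i}c_j\,k^j\qquad\text{with }0\leq c,c_j<k,$$
and $c_j=m_g(u_j)$ for $j\in J_i\setminus J_{i+1}$. As $g$ varies, these digits determine $u_j$.

Finally, replace $u_j^{k^j}$ by $f(u_j)$ in $W$ for each $j\in J_i\setminus J_{i+1}$. This is unambiguous in a free commutative monoid. Restoring the constants of $J_{i+1}$ and the integrations over $Z$ gives $U[i+1]$.
\end{proof}

\subsection{Polynomials and numerals}

For $L\geq1$ and a closed term $t$, let $P_t^L\in\Nat[a_0,\dots,a_L,w_1,\dots,w_L,\xi_1,\dots,\xi_L]$ be the value of $t$ when $f(u)$ is read as $\sum_{n\leq L}a_nu^n$ and $\int u\,dx$ as $\sum_{i\leq L}w_i\,u[\xi_i/x]$.

\begin{lem}\label{lem: polynomials}
Let $T$ be a finite set of closed terms. For $L$ large enough, each $P_t^L$ with $t\in T$ has a monomial that occurs in no $P^L_{t'}$ with $t'\in T\setminus\{t\}$.
\end{lem}

\begin{proof}
By distributivity, $P_t^L$ is a combination, with positive coefficients, of the values of those expansions of $t$ that use only $a_0,\dots,a_L$. If $L\geq s$, the monomial $a_{n_1}\cdots a_{n_r}\prod_{i\leq s}w_i\xi_i^{c_i}$ occurs in the value of \eqref{eq: expansion}. It occurs in the value of no other expansion, because each $w_i$ appears once. Choose $k\geq 2$ above all the sizes, choose a $k$-injective expansion of each $t\in T$, and apply Proposition~\ref{prop: decoding}.
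\end{proof}

\begin{definition}
A model $\M$ \emph{has sums} if its hom-sets are commutative monoids for which composition and tensor are bilinear. Then $\M(\oc1,1)$, the set of scalars with one parameter $x$, is a semiring. The \emph{numeral} $x^n$ is the denotation of the proof of $\oc1\vdash1$ with $n$ derelictions. The numerals are \emph{independent} if two polynomials of $\Nat[x]$ that are equal in $\M(\oc1,1)$ always have the same support.
\end{definition}

\begin{example}\label{example: numerals}
In $\Rel$, we have $x^n=\{n\}$ and sums are unions, so the numerals are independent. They are also independent in every model with sums of \emph{characteristic zero}, i.e.\ in which the scalars $n\cdot\mathit{id}_1$ are pairwise distinct: substitute integers for $x$.
\end{example}

In a model with sums, for any scalars $a_n,w_i,\xi_i$, the substitution
\begin{equation}\label{eq: substitution}
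f:=\lambda y.\sum_{n\leq L}a_n\,y^n,\qquad\qquad\mu:=\sum_{i\leq L}w_i\,\xi_i^\oc
\end{equation}
turns $\sm t$ into $P_t^L(a,w,\xi)$. This follows from bilinearity and $(\lambda x.u)\circ a^\oc=u[a/x]$.

\begin{lem}\label{lem: independent}
Suppose that the numerals are independent. If finitely many closed terms satisfy $\sum_i\sm{t_i}=\sum_j\sm{t'_j}$, then the sets $\{t_i\}$ and $\{t'_j\}$ are equal. In particular, distinct closed terms have distinct denotations in $\Rel$.
\end{lem}

\begin{proof}
Take $L$ from Lemma~\ref{lem: polynomials} for all these terms, and $B\geq2$ above the degrees of their polynomials. In \eqref{eq: substitution}, let the $a_n,w_i,\xi_i$ be the successive numerals $x,x^B,x^{B^2},\dots$. Distinct monomials of these polynomials become distinct powers of $x$. By independence, $\sum_iP^L_{t_i}$ and $\sum_jP^L_{t'_j}$ have the same support. Lemma~\ref{lem: polynomials} concludes.
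\end{proof}

\section{Injectivity}\label{section: injectivity}

\subsection{Arbitrary models}

\begin{theorem}\label{thm: main}
For an intuitionistic or MIX model $\M$, the following are equivalent:
\begin{enumerate}
\item $\M$ is injective;
\item $\M$ is injective on the sequent $\Theta$;
\item distinct closed terms have distinct denotations in $\M$;
\item when every atom is interpreted by $\oc1$, the denotation of a normal proof of any sequent determines its net.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $4\Rightarrow1\Rightarrow2$ are immediate.

Assume 2, and let $\sm t=\sm{t'}$ in $\M$. The proofs $\rho_t$ and $\rho_{t'}$ have the same net, hence the same denotation in $\Rel$. By Lemma~\ref{lem: independent}, $t=t'$.

Assume 3, and let $\sm\pi=\sm{\pi'}$ when the atoms are interpreted by $\oc1$. The tests of Proposition~\ref{prop: tests} depend only on the sequent, so $\sm{\code\pi}=\sm{\code{\pi'}}$. Thus $\code\pi=\code{\pi'}$, and Lemma~\ref{lem: code} gives 4.
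\end{proof}

In a classical model without MIX, the tests need not exist. We put the MIX rules into the sequent instead.

\begin{theorem}\label{thm: classical}
A classical model is injective iff it is injective on the sequent
$$\Theta^+:\qquad\vdash\ \wn(\oc1\otimes\bot),\ \wn\wn\bot,\ 1,\ \wn1,\ \wn(\bot\otimes\bot).$$
In that case it also satisfies condition 4 of Theorem~\ref{thm: main}.
\end{theorem}

\begin{proof}
Fix a sequent $\vdash\Gamma$. The tests of Proposition~\ref{prop: tests} are built by operations of MELL+MIX. So there is a derivation $\kappa[\cdot]$ of $\Theta$ from the assumption $\vdash\Gamma^\circ$, with cuts and MIX, such that $\kappa[\pi^\circ]$ denotes $\sm{\code\pi}$ in every MIX model.

Add $\wn1,\wn(\bot\otimes\bot)$ to the sequents of $\kappa$, by weakenings at the leaves and contractions after binary rules. Promotions remain valid. Replace each nullary MIX by the rule $1$, a dereliction and a weakening. Replace each binary MIX by a rule $\bot$ on each premise, a rule $\otimes$, a dereliction and contractions. We obtain a derivation $\kappa^+[\cdot]$ of $\Theta^+$ in MELL. Cutting it against the promotions of the MIX proofs of $\vdash\bot$ and $\vdash1\parr1$ restores the MIX rules. Hence, in $\Rel$, the denotation of $\kappa^+[\pi^\circ]$ determines $\sm{\code\pi}$.

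Let $\M$ be injective on $\Theta^+$. Suppose that $\M$ identifies two normal proofs $\pi,\pi'$ of $\vdash\Gamma$ when the atoms are interpreted by $\oc1$. Then it identifies normal forms of $\kappa^+[\pi^\circ]$ and $\kappa^+[{\pi'}^\circ]$. These have the same net, hence the same denotation in $\Rel$. So $\sm{\code\pi}=\sm{\code{\pi'}}$ in $\Rel$, and Lemmas~\ref{lem: independent} and~\ref{lem: code} show that $\pi$ and $\pi'$ have the same net. The converse is immediate.
\end{proof}

\begin{cor}
Given finitely many intuitionistic or MIX models, none of them injective, there are two proofs of $\Theta$ with distinct nets that all these models identify.
\end{cor}

\begin{proof}
Let closed terms $t\neq t'$ be identified by some of the models, and $u\neq u'$ by another one. The term $[t,u]=f(f(t)f(u)^2)$ determines the pair $(t,u)$. So $[t,u][t',u']$ and $[t,u'][t',u]$ are distinct, and all these models identify them. Proceed by induction. Distinct terms give proofs with distinct nets, by Lemma~\ref{lem: independent}.
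\end{proof}

\subsection{Models with sums}

\begin{theorem}\label{thm: sums}
For an intuitionistic or MIX model with sums, the following are equivalent:
\begin{enumerate}
\item the numerals are independent;
\item whenever finitely many normal proofs of one sequent satisfy $\sum_i\sm{\pi_i}=\sum_j\sm{\pi'_j}$ for every valuation, the $\pi_i$ and the $\pi'_j$ have the same set of nets.
\end{enumerate}
In particular, condition 1 implies injectivity.
\end{theorem}

\begin{proof}
Condition 1 is an instance of condition 2. Conversely, $\pair{-}{\tau_1,\dots,\tau_n}$ preserves sums, so Proposition~\ref{prop: tests} gives $\sum_i\sm{\code{\pi_i}}=\sum_j\sm{\code{\pi'_j}}$. Apply Lemmas~\ref{lem: independent} and~\ref{lem: code}.
\end{proof}

By Example~\ref{example: numerals}, this covers $\Rel$ and all such models of characteristic zero, whatever their exponential. The tests also give a separation theorem in the style of B\"ohm. Extend MELL+MIX with a \emph{sum rule}, which infers a sequent from any finite number of proofs of it and is interpreted by their sum.

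\begin{cor}\label{cor: separation}
Let $\pi_1,\dots,\pi_r$ be normal proofs of $\vdash A$ in MELL+MIX with pairwise distinct nets. There are a proof $\kappa$ of $\vdash(A^\circ)^\perp$ with sums, and pairwise distinct $m_1,\dots,m_r\in\Nat$, such that the cut of $\pi_i^\circ$ against $\kappa$ denotes $m_i\cdot\mathit{id}_1$ in every MIX model with sums.
\end{cor}

\begin{proof}
By Lemmas~\ref{lem: code} and~\ref{lem: polynomials}, the polynomials $P^L_{\code{\pi_i}}$ are pairwise distinct for some $L$. They take distinct values $m_i$ at some point with coordinates in $\Nat$. At this point, \eqref{eq: substitution} is definable with the sum rule. Apply it to the test of Proposition~\ref{prop: tests}.
\end{proof}

\begin{rem}
No finite list of pairs of proofs can replace the sequent $\Theta$. By Corollary~\ref{cor: separation}, any such list of pairs with distinct nets is separated by the finite-dimensional spaces over $\mathbb{F}_\ell$, for a large prime $\ell$, with the exponential of Example~\ref{example: modules}. This MIX model has finite hom-sets, so it identifies two numerals.
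\end{rem}

\begin{rem}
Subconvex combinations can replace sums, provided that composition and tensor preserve them and the scalars $r\cdot\mathit{id}_1$, $0\leq r\leq1$, are distinct. Indeed \eqref{eq: substitution} then makes sense for parameters in $[0,1/(L+1)]$, and distinct polynomials differ on this cube. By Theorem~\ref{thm: main}, Banach spaces and contractions, with $\oc A$ the $\ell^1$ space on the unit ball of $A$, form an injective model. So do the integrable cones of \cite{EG}, with either of their exponentials.
\end{rem}

\subsection{Modules}

The next two propositions are proved in the appendices.

\begin{prop}\label{prop: sufficient}
If $R$ satisfies no identity $F(N,n)$, then distinct closed terms have distinct denotations in $\Mod_R$.
\end{prop}

\begin{prop}\label{prop: necessary}
If $R$ satisfies some identity $F(N,n)$, then two distinct closed terms have the same denotation in $\Mod_R$.
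\end{prop}

With Theorem~\ref{thm: main}, they give the classification.

\begin{theorem}\label{thm: modules}
Let $R$ be a commutative semiring. The model $\Mod_R$ is injective iff $R$ satisfies none of the identities $F(N,n)$, $N\geq1$, $n\geq2$.
\end{theorem}

\begin{example}
The modules over a ring form an injective model iff the ring has characteristic zero. The tropical semiring satisfies $F(1,2)$, which reads $(x+y)^2=x^2+y^2$, so its model is not injective. Thus, unlike in Friedman's theorem, infinity is not enough. The finite subsets of $\Nat$, with union and elementwise addition, also have an idempotent sum, but their model is injective: $F(N,n)$ fails at $x_i=\{(n+1)^i\}$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Barber} A. Barber. Dual intuitionistic linear logic. Report ECS-LFCS-96-347, University of Edinburgh, 1996.
\bibitem{BS} G. Bellin and P. Scott. On the $\pi$-calculus and linear logic. \emph{Theoret. Comput. Sci.} 135, 1994.
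\bibitem{Bierman} G. Bierman. What is a categorical model of intuitionistic linear logic? In \emph{TLCA}, 1995.
\bibitem{dC} D. de Carvalho. The relational model is injective for Multiplicative Exponential Linear Logic. arXiv:1502.02404; \emph{CSL}, 2016.
\bibitem{dCTaylor} D. de Carvalho. Taylor expansion in linear logic is invertible. \emph{Log. Methods Comput. Sci.} 14(4), 2018.
\bibitem{LPS} D. de Carvalho and L. Tortora de Falco. The relational model is injective for Multiplicative Exponential Linear Logic (without weakenings). \emph{Ann. Pure Appl. Logic} 163, 2012.
\bibitem{DR} V. Danos and L. Regnier. Proof-nets and the Hilbert space. In \emph{Advances in Linear Logic}, 1995.
\bibitem{Chu} H. Devarajan, D. Hughes, G. Plotkin and V. Pratt. Observational full completeness for multiplicative linear logic in Chu spaces. arXiv:2612.05047, 2026.
\bibitem{EG} T. Ehrhard and G. Geoffroy. Integration in cones. \emph{Log. Methods Comput. Sci.} 21(1), 2025.
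\bibitem{EPT} T. Ehrhard, M. Pagani and C. Tasson. Full abstraction for probabilistic PCF. arXiv:1511.01272, 2015.
\bibitem{Friedman} H. Friedman. Equality between functionals. In \emph{Logic Colloquium}, Lecture Notes in Math. 453, 1975.
\bibitem{ll} J.-Y. Girard. Linear logic. \emph{Theoret. Comput. Sci.} 50, 1987.
\bibitem{GPT} G. Guerrieri, L. Pellissier and L. Tortora de Falco. Computing connected proof(-structure)s from their Taylor expansion. In \emph{FSCD}, 2016.
\bibitem{Kock} A. Kock. Commutative monads as a theory of distributions. arXiv:1108.5952, 2011.
\bibitem{Markstrom} K. Markstr\"om. From the Ising and Potts models to the general graph homomorphism polynomial. arXiv:1401.6335, 2014.
\bibitem{Matsuoka} S. Matsuoka. Weak typed B\"ohm theorem on IMLL. \emph{Ann. Pure Appl. Logic} 145, 2007.
\bibitem{MP} D. Mazza and M. Pagani. The separation theorem for differential interaction nets. In \emph{LPAR}, 2007.
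\bibitem{Mellies} P.-A. Melli\`es. Categorical semantics of linear logic. \emph{Panoramas et Synth\`eses} 27, 2009.
\bibitem{Riecke} J. Riecke. Statman's 1-section theorem. \emph{Inform. and Comput.} 116, 1995.
\bibitem{Simpson} A. Simpson. Categorical completeness results for the simply-typed lambda-calculus. In \emph{TLCA}, 1995.
\bibitem{Statman} R. Statman. Completeness, invariance and $\lambda$-definability. \emph{J. Symbolic Logic} 47, 1982.
\bibitem{injectcoh} L. Tortora de Falco. Obsessional experiments for linear logic proof-nets. \emph{Math. Structures Comput. Sci.} 13, 2003.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop: sufficient}}\label{appendix: sufficient}

If $\Nat\to R$ is injective, Example~\ref{example: numerals} and Lemma~\ref{lem: independent} apply. Otherwise $k=k+m$ in $R$, for some integers $k$ and $m\geq1$. Any positive multiple $e\geq k$ of $m$ then satisfies $e+e=e$ in $R$; fix one.

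Write $a\preceq b$ for $ea+eb=eb$, and $a\sim b$ for $ea=eb$. The preorder $\preceq$ is compatible with sums and products, its equivalence is $\sim$, and $a+b$ is a least upper bound of $a$ and $b$. In particular, if $\supp(P)\subseteq\supp(Q)$, then $P\preceq Q$ at every point.

\begin{lem}\label{lem: point}
Suppose that $R$ satisfies no $F(N,n)$. Let $\mathcal F$ be a finite set of non-zero homogeneous polynomials of $\Nat[z_1,\dots,z_s]$. There is a point of $R^s$ at which $P\not\sim Q$ for all $P,Q\in\mathcal F$ with different supports.
\end{lem}

\begin{proof}
Let $d\geq1$ bound the degrees, and set $b=|\mathcal F|^2+2$ and $n=bsd$. Choose $r\in R^n$ at which $F(e,n)$ fails. The only monomial of $p_1^n$ missing from $p_2p_1^{n-2}$ is $x_1\cdots x_n$. Hence
\begin{equation}\label{eq: witness}
x_1\cdots x_n\not\preceq p_2\,p_1^{n-2}\qquad\text{at }r.
\end{equation}
Split $x_1,\dots,x_n$ into $b$ blocks, each made of $s$ groups of $d$ variables. For a block $\alpha$, let $z^\alpha$ be the tuple of the sums of its groups. We claim that one of the points $z^\alpha(r)$ is suitable.

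If not, there are two blocks $\alpha\neq\beta$ and one pair $P,Q\in\mathcal F$, with different supports, such that $P\sim Q$ at both $z^\alpha(r)$ and $z^\beta(r)$. The polynomials $A=P(z^\alpha)Q(z^\beta)$ and $B=Q(z^\alpha)P(z^\beta)$ are homogeneous of the same degree, and $A\sim B$ at $r$.

Say that $P$ has a monomial $m$ missing from $Q$, and let $m'$ be a monomial of $Q$. Since the groups have $d$ variables, $m(z^\alpha)m'(z^\beta)$ contains a square-free monomial $M$. Counting the variables of $M$ in each group of $\alpha$ gives back $m$. So $M$ occurs in $A$ and not in $B$.

Let $M'$ be the product of the variables absent from $M$. Then $BM'$ is homogeneous of degree $n$ and does not contain $x_1\cdots x_n$. At $r$ we obtain
$$x_1\cdots x_n\preceq AM'\sim BM'\preceq p_2\,p_1^{n-2},$$
which contradicts \eqref{eq: witness}.
\end{proof}

Fix $L$. Besides $w_i$ and $\xi_i$ ($1\leq i\leq L$), we introduce inductively an indeterminate $\varphi_S$ for each finite set $S$ of monomials. Let $t$ be as in \eqref{eq: normal}, and let $\rho$ map its free variables to $\{1,\dots,L\}$. We set
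$$\langle t\rangle_\rho=\sum_\lambda\ \prod_{i\leq n}w_{\lambda(x_i)}\prod_{j\leq m}\xi_{\lambda(y_j)}\prod_{l\leq r}\varphi_{\supp\langle u_l\rangle_\lambda},$$
where $\lambda$ ranges over the extensions of $\rho$ to the top variables. This polynomial is non-zero and homogeneous.

\begin{lem}\label{lem: symbolic}
Let $\rho$ be injective, defined at least on the free variables of $t$ and $t'$, and omit at least as many values as the size of $t$. If $\langle t\rangle_\rho$ and $\langle t'\rangle_\rho$ have the same support, then $t=t'$.
\end{lem}

\begin{proof}
By induction on the depth of $t$. Choose an injective extension $\lambda$ for $t$. Its monomial is also given by some extension $\lambda'$ for $t'$. Comparing the $w_i$, we see that $\lambda'$ maps the top variables of $t'$ bijectively onto the values given to those of $t$. After renaming, $t$ and $t'$ have the same top variables and $\lambda=\lambda'$. Comparing the $\xi_i$, they have the same variables as factors. Comparing the $\varphi_S$, their other factors can be matched so that the arguments have equal supports under $\lambda$. These arguments are equal by the induction hypothesis.
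\end{proof}

Now let $t\neq t'$ be closed, and take $L$ above the size of $t$. Let $\mathcal F$ consist of all $\langle u\rangle_\rho$, where $u$ is $t$, $t'$ or an argument of $f$ in one of them. Choose a point by Lemma~\ref{lem: point}. It gives values in $R$ to the indeterminates that occur in $\mathcal F$; give the value $0$ to the others.

Set $\mu=\sum_iw_i\,\xi_i^\oc$. Set $f(a)=\varphi_S$ if $a$ is the value of a member of $\mathcal F$ with support $S$, and $f(a)=0$ if $a$ is the value of no member. By the choice of the point, $f$ is well defined. By induction on the depth, each term $u$ above, with each free variable $x$ set to $\xi_{\rho(x)}$, evaluates in $\Mod_R$ to the value of $\langle u\rangle_\rho$. By Lemma~\ref{lem: symbolic}, $\langle t\rangle$ and $\langle t'\rangle$ have different supports. So $t$ and $t'$ have different values. \qed

\section{Proof of Proposition~\ref{prop: necessary}}

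Suppose that $R$ satisfies $F(N,n)$. Setting all variables to $1$ shows that $\Nat\to R$ is not injective. So $e$, $\preceq$ and $\sim$ are defined as in Appendix~\ref{appendix: sufficient}. Two integers that are at least $e$ and are congruent modulo $e$ are equal in $R$.

We shall build two terms that are equivalent for $\sim$, whose polynomials are congruent modulo $e$, and whose coefficients below $e$ agree.

\subsection{Power sums}

Multiplying $F(N,n)$ by $e$ gives $x_1\cdots x_n\preceq p_2p_1^{n-2}$. Applying this to subfamilies of $n$ members, we obtain for every finite family in $R$
\begin{equation}\label{eq: two}
p_1^n\preceq p_2\,p_1^{n-2}.
\end{equation}
Moreover, for every $d\geq1$ and all large enough $K$, independently of the family,
\begin{equation}\label{eq: d}
p_1^K\preceq p_d\,p_1^{K-d}.
\end{equation}
This is trivial for $d=1$. If it holds for $d$ and $K$, then \eqref{eq: two}, applied to the $d$-th powers, gives
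$$p_1^{nK}\preceq p_d^n\,p_1^{n(K-d)}\preceq p_{2d}\,p_d^{n-2}\,p_1^{n(K-d)}\preceq p_{2d}\,p_1^{nK-2d}.$$
So it holds for all powers of $2$. It then holds for all $d$, since $p_{d'}\preceq p_d\,p_1^{d'-d}$ when $d\leq d'$.

\subsection{Cycles}

For $d\geq1$, consider the connected term
$$C_d=\int\prod_{l\in\mathbb Z/d\mathbb Z}f(x_l\,y_l)\,f(x_{l+1}\,y_l)\ d\vec x\,d\vec y .$$
Fix $f$ and $\mu=\sum_{i\leq L}w_i\,\xi_i^\oc$, and put $h_{ij}=f(\xi_i\xi_j)$. The value of a product of cycles is a sum of monomials in the $w_i$ and $h_{ij}$, one for each \emph{labelling} of its variables by $\{1,\dots,L\}$. We regard it as a polynomial of $\Nat[w,h]$, and we use $\preceq$ and $\sim$ for values in $R$. The terms chosen below do not depend on $f$, $\mu$ or $L$.

We have $C_d=\mathrm{tr}(T^d)$, where $T_{ii'}=\sum_jw_ih_{ij}w_jh_{i'j}$. In particular $C_1=\sum_{i,j}\eta_{ij}$, where $\eta_{ij}=w_iw_jh_{ij}^2$. Over a commutative ring of prime characteristic $\ell$, every square matrix satisfies $\mathrm{tr}(B^\ell)=\mathrm{tr}(B)^\ell$. Hence $C_{d\ell}\equiv C_d^\ell\pmod\ell$.

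Let $q$ be the product of the primes that divide $2e$. Let $G$ (resp.\ $H$) be the product of the $C_d^{q/d}$, over the divisors $d$ of $q$ with an even (resp.\ odd) number of prime factors. Both have the same number $r$ of variables $x_l$. For a prime $\ell\mid q$, pairing $d$ with $d\ell$ shows that $G\equiv H\pmod\ell$. This implies $G^{\ell^a}\equiv H^{\ell^a}\pmod{\ell^{a+1}}$ for all $a$, and therefore
\begin{equation}\label{eq: congruence}
G^{2e}\equiv H^{2e}\pmod e .
\end{equation}

Choose $K>\max(n,e,q,2r)$ such that \eqref{eq: d} holds for $d=2r$, and set
$$Z=(GH)^K,\qquad U=Z^2G^{2e},\qquad V=Z^2H^{2e}.$$
The terms $U$ and $V$ are distinct, because $C_1$ is a component of $G$ and not of $H$. We show that they have the same value.

Let $D$ be $G$ or $H$. Each variable of $D$ lies on two of its $2r$ edges. So the square of the monomial of a labelling is the product of the $\eta_{ij}$ over these edges, which is a monomial of $C_1^{2r}$. By \eqref{eq: two}, $D^n\preceq C_1^{2r}D^{n-2}$. Conversely, each $\eta_{ij}^r$ is a monomial of $D$, so \eqref{eq: d} gives $C_1^K\preceq D^2C_1^{K-2r}$. Since $Z$ is a multiple of $D^K$ and of $C_1^K$, we obtain $ZD^2\sim ZC_1^{2r}$. Thus $ZG^2\sim ZH^2$, and by iteration
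\begin{equation}\label{eq: equivalence}
ZG^{2e}\sim ZH^{2e}.
\end{equation}

\subsection{Coefficients}

Call a labelling \emph{constant} if all the $x_l$ have one label and all the $y_l$ have one label. For a product of cycles $W$, let $W'$ be the sum of the monomials of its non-constant labellings. The constant labellings contribute the same polynomial $\sum_{i,j}\eta_{ij}^{(4K+2e)r}$ to $U$ and to $V$. So it is enough to prove $U'=V'$ in $R$. We use three observations.

\emph{(a) $U'\equiv V'\pmod e$.} This follows from \eqref{eq: congruence}.

\emph{(b) $U'\sim V'$.} A non-constant labelling is already non-constant on one or two components. Since $Z$ contains at least two copies of each cycle, we may permute components and assume that these lie in the first factor $Z$. Hence $U'$ has the same support as $Z'ZG^{2e}$, and $V'$ has the same support as $Z'ZH^{2e}$. Apply \eqref{eq: equivalence}.

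\emph{(c) Every non-zero coefficient of $U'$ and $V'$ is at least $e$.} Each $C_d$ with $d\mid q$ occurs at least $K$ times. If two copies of some $C_d$ are labelled differently, permuting the copies gives at least $K$ non-constant labellings with the same monomial. Otherwise we reduce to that case without changing the monomial, as follows.
\begin{itemize}
\item If the common labelling of the copies of some $C_d$ is not constant, rotate it by one step in one copy.
\item If all cycles are labelled constantly, some $C_d$ and $C_{d'}$ carry different pairs of labels. Exchange these pairs between $d'$ copies of $C_d$ and $d$ copies of $C_{d'}$. Some copy of $C_d$ is left unchanged, since $K>q$.
\end{itemize}

By (c), $U'=U'+eU'$ in $R$. By (b) and $e+e=e$, it follows that $U'=U'+eU'+eV'$ in $R$. In the same way, $V'=V'+eU'+eV'$ in $R$. The two right-hand sides are polynomials with the same support. Their non-zero coefficients are at least $e$, and are congruent modulo $e$ by (a). So they are equal in $R$. \qed

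\end{document}
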